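\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mr}[thm]{Main Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bP}{\overline{P}}

\begin{document}

\title{Width is additive up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The width of knots in $S^3$ is known not to be additive under connected sum, and the best general lower bound in terms of the widths of the summands has been their maximum. We show that additivity fails by at most a universal factor: for any number of nontrivial knots, $w(\K_1\#\cdots\#\K_n)>\frac{7}{12}\sum w(\K_i)$. We also show that a satellite with companion $\J$ and wrapping number $m$ has width greater than $\frac13m^2w(\J)$. It follows that no satellite is thinner than its companion.
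\end{abstract}
\maketitle

\section{Introduction and definitions}

Gabai \cite{Ga} introduced the width of a knot as a tool in his work on property $R$. To compute the width of a projection, one takes a level sphere between each two consecutive critical points and adds up the numbers of points in which these spheres meet the knot. Minimizing this sum gives a knot invariant, and a minimizing projection is said to be in thin position. Thin position has since been central to the solution of the knot complement problem \cite{GL} and to the recognition of the $3$-sphere \cite{Th}. As in \cite{BT1}, script letters will stand for knot types and ordinary letters for particular projections.

Width refines the bridge number $b$, and Schubert \cite{Sb} proved that $b-1$ is additive under connected sum. Stacking thin projections gives
\begin{equation}\label{eq:upper}
w(\K_1\#\cdots\#\K_n)-2\leq\sum_{i=1}^n\big(w(\K_i)-2\big),
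\end{equation}
and equality was long conjectured. Rieck and Sedgwick \cite{RS} proved it for two small knots. Scharlemann and Thompson \cite{ST} then proposed families of counterexamples. Blair and Tomova showed that most of the proposed projections are not thin \cite{BT1}, but later proved that some of the remaining ones are \cite{BT2}. They obtained knots whose width does not change when a trefoil is added.

This leaves the problem of how far width can degenerate. The general lower bound available is due to Scharlemann and Schultens \cite{SchSch}:
$$w(\K_1\#\cdots\#\K_n)\geq\max_i w(\K_i)\geq\frac1n\sum_{i=1}^n w(\K_i).$$
The first inequality is attained by the examples of \cite{BT2}, and it does not exclude $w(\K\#\K)=w(\K)$ for a nontrivial knot $\K$. Hendricks \cite{He} obtained a strict inequality under a smallness hypothesis. Taylor and Tomova \cite{TT} modified the definition of width to obtain a different invariant which is additive.

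\begin{qu}\label{qu:main}
Is there a constant $c>0$, independent of $n$ and of the knots, such that $w(\K_1\#\cdots\#\K_n)\geq c\sum w(\K_i)$ for all nontrivial knots $\K_1,\dots,\K_n$?
\end{qu}

In this paper, we answer Question \ref{qu:main} affirmatively. We prove (Main Result \ref{mr}) that
$$w(\K_1\#\cdots\#\K_n)>\frac7{12}\sum_{i=1}^n w(\K_i).$$
Together with (\ref{eq:upper}), this determines the width of every composite knot from the widths of its summands up to a factor of $12/7$. It is the analogue for width of Lackenby's theorem on crossing number \cite{La}. The constant is better than that of \cite{SchSch} already for $n=2$, and gives $w(\K\#\K)>\frac76w(\K)$ for every nontrivial knot.

The proof places the exteriors of all the prime summands in the complement of one thin projection $K$. To each of them we attach two collections of intervals of heights. The first records how the exterior meets the level spheres. These collections fit into $K$ simultaneously, but they need not come from projections of the summands. The second comes from a knot at least as wide as the summand, but these fit into $K$ only one at a time. Primeness lets us compare the two collections, and since width is a quadratic form we can use one of them in each of its two arguments.

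Several of the tools are taken from earlier work. The removal of inessential saddles is due to Schultens \cite{Sch} and, with control of heights, to Zupan \cite{Zu}. Graphs of level pieces were studied in \cite{SchSch}, and the use of the loop in the graph of a solid torus is due to Guo and Li \cite{GuL1}. Innermost meridian disks are counted as in \cite{Oz,Zu,KWL}, and the complexity we assign to a planar surface is the extent of \cite{TT}.

In the final section, we turn to satellites. If $\K$ has companion $\J$ and wrapping number $m$, then $b(\K)\geq m\,b(\J)$ \cite{Sb}, which suggested the conjecture $w(\K)\geq m^2w(\J)$; see \cite{GuL1,GuL2}. Guo and Li proved the version with the winding number in place of $m$, conjectured in \cite{Zu}, and the case of Whitehead doubles. The winding number version is empty for patterns of winding number zero. We prove the wrapping number inequality for all satellites up to a factor of $3$. We also show that equality holds in (\ref{eq:upper}) whenever all prime summands have width at most $42$. We do not claim that the constants $7/12$ and $1/3$ are optimal.

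\section{Preliminaries}

Let $\pi$ be the standard height function on $S^3$, whose critical points are the two poles, and write $S_t=\pi^{-1}(t)$. A {\em projection} of $\K$ is a representative $K$ which misses the poles and on which $\pi$ is Morse with distinct critical values. Then $w(K)=\sum|K\cap S_t|$, with one value $t$ chosen between each two consecutive critical values, and $w(\K)$ is the least such number. Prime knots are understood to be nontrivial. We will use the following result.

\begin{thm}[\cite{SchSch}]\label{thm:SS}
For any two knots, $w(\K\#\K')\geq w(\K)$.
\end{thm}

It will be convenient to express width in terms of intervals.

\begin{defin}
A {\em profile} $A$ is a finite list of compact intervals in $\mathbb R$. We write $|A|$ for the number of its members, $A(I)$ for the number that meet a compact interval $I$, and $A(t)$ for the number that contain $t$. We write $A\leq B$ if $A(I)\leq B(I)$ for every $I$, and $A+B$ for the concatenation of two lists. Finally,
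$$\ip AB=\sum_{I\in A}B(I)=\sum_{I\in B}A(I),\qquad W(A)=2\ip AA+4|A|.$$
\end{defin}

If $A\leq B$, then $|A|\leq|B|$, $\ip AC\leq\ip BC$ for every profile $C$, and hence $W(A)\leq W(B)$. Also $W(A+B)\geq W(A)+W(B)$, and
\begin{equation}\label{eq:slab}
A([s,t])=A(s)+\#\{\text{lower endpoints of members of $A$ in }(s,t]\}.
\end{equation}
Order the members of $A$ by their lower endpoints, and let the {\em depth} $k(I)$ of a member $I$ be the number of earlier members that meet it. Then
\begin{equation}\label{eq:depth}
\ip AA=\sum_{I\in A}(2k(I)+1),\qquad W(A)=\sum_{I\in A}(4k(I)+6).
\end{equation}

A non-negative step function with bounded support and steps $\pm1$ determines a profile, with a lower endpoint at each step up and an upper endpoint at each step down. The way the endpoints are paired affects none of the numbers $A(I)$ or $\ip AB$. A step from $k$ to $k+1$ starts a member of depth $k$.

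For a projection $K$, let $\bP_K$ be the profile of the function $\frac12|K\cap S_t|$. As $K$ is connected, we may take one member to be the whole interval $\pi(K)$. Deleting it leaves a profile $P_K$ with $P_K(I)=\max\{\bP_K(I)-1,0\}$.

\begin{lemma}\label{lem:form}
$w(K)=2\ip{\bP_K}{\bP_K}=2+W(P_K)$.
\end{lemma}

\begin{proof}
Each level sphere counted in $w(K)$ is adjacent to two critical points, so $w(K)$ is the sum, over the critical points, of the average of the two adjacent intersection numbers. There are as many maxima as minima at which these numbers are $2k$ and $2k+2$. Thus $w(K)=\sum_{I\in\bP_K}(4k(I)+2)$, which gives the first equality. For the second, $\ip{\bP_K}{\bP_K}=\ip{P_K}{P_K}+2|P_K|+1$.
\end{proof}

\begin{defin}
Let $m\geq1$. An {\em $m$-system} for $K$ is a collection $E_1,\dots,E_p$ of pairwise disjoint submanifolds of $S^3-K$ such that:
\begin{enumerate}
\item the closure $V_j$ of $S^3-E_j$ is a solid torus whose core is a prime knot $\J_j$;
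\item every meridian disk of every $V_j$ meets $K$ in at least $m$ points.
\end{enumerate}
We write $T_j=\partial E_j$ and $T=\bigcup T_j$.
\end{defin}

We always assume that $T$ misses the poles and that $\pi$ is Morse on $K\cup T$ with distinct critical values. Every level curve that is essential in $T_j$ is a meridian of $V_j$. Indeed, the essential curves of $T_j\cap S_t$ are parallel in $T_j$, one that is innermost in $S_t$ gives rise to a compressing disk, and $T_j$ is incompressible in $E_j$.

Components of $E_j\cap S_t$ and of $V_j\cap S_t$ at a regular level will be called {\em $E_j$-pieces} and {\em $V_j$-pieces}. The {\em degree} of a piece is the number of meridians in its boundary. Since the meridian generates $H_1(E_j;\mathbb Z/2)$, every $E_j$-piece has even degree.

The {\em Reeb graph} of $T_j$, $E_j$ or $V_j$ is obtained by collapsing each component of each level set to a point, with a vertex for each critical point. The quotient map is surjective on fundamental groups. The Reeb graph of the torus $T_j$ contains exactly one cycle, whose edges correspond to the essential level curves. A saddle of $T_j$ is {\em turning} if it is a local extremum of the height on this cycle.

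Running once around the cycle gives a curve $\lambda_j\subset T_j$ which meets each level meridian once and has one critical point for each turning saddle. It is a projection of $\J_j$. Conversely, a curve in $T_j$ that crosses a meridian once passes around the whole cycle, so it has at least as many critical points as $T_j$ has turning saddles.

From any point off $K\cup T$, and from any local maximum of $T$, there is an {\em ascending arc}: an arc to the north pole along which $\pi$ increases, which misses $K$, and which meets $T$ only in local maxima. To find one, follow a component of $S_t-T$ upward; it can disappear only at such a maximum. By pushing small disks of $T$ along the arc, we can raise these maxima as far as we like, or carry them across the pole. This does not move $K$, and it does not change the Reeb graph of $T$ or the directions of its edges. Minima can be lowered in the same way.

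\begin{defin}
Consider all positions of $(K,E_1,\dots,E_p)$, up to ambient isotopy, in which the knot has its minima and maxima at the same heights as $K$ does. Such a position is {\em taut} if it minimizes lexicographically the pair
$$(\text{number of turning saddles of $T$},\ \text{number of saddles of $T$}),$$
and if all maxima of $T$ lie above, and all minima below, the knot and all the saddles.
\end{defin}

By the preceding paragraph, every system can be made taut. This does not affect $\bP_K$, and we continue to call the knot $K$. For a single torus, the next lemma is the argument of \cite[Lemmas 1 and 2]{Sch} as adapted in \cite[Section 3]{Zu}. We include the proof because we need it for several tori.

\begin{lemma}\label{lem:turning}
In a taut system every saddle is turning.
\end{lemma}

\begin{proof}
At a saddle, the Reeb graph has two edges on one side, which we call legs, and one edge on the other. Suppose some saddle is not turning. Then some saddle $\sigma$ has a leg that ends at a local extremum of $T$. Indeed, if there are saddles off the cycles, one farthest from its cycle has this property, and otherwise any saddle that is not turning does.

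Say the legs point upward. In a level sphere $S$ just above $\sigma$ they give curves $c$ and $c'$, where $c$ bounds a disk $D\subset T$ whose only critical point is a maximum. The disk $D$ divides the ball above $S$ in two. Let $B$ be the part disjoint from $c'$. If $B$ contains the north pole, carry across the pole all maxima on an ascending arc from the top of $D$, including that of $D$. We may thus assume that $B$ misses the pole, so it is a union of level disks shrinking to a point. Let $B_0$ be $B$ with a thin collar of $D$ removed. It contains all of $K\cup T$ that lies in the interior of $B$.

Shrink $B$ into a thin layer above $S$, taking level disks to level disks in the same order. Outside $B$ there are now no critical points at heights between $\sigma$ and the top of $D$, so we can cancel these two critical points without moving $K$ or $B_0$. Next take an ascending arc from the top of $B_0$ and raise the maxima of $T$ on it above the original top of $B$. Stretch $B_0$ along the arc until each of its level disks is back at its original height.

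The critical heights of $K$ are restored, and the Reeb graph of $T$ has only lost a terminal edge. The number of turning saddles is unchanged and there is one saddle fewer, contrary to tautness.
\end{proof}

In a taut system, therefore, every inessential level curve bounds a disk in $T$ with a single critical point, and the disks for different curves in one level are disjoint. Call the curve {\em upper} or {\em lower} according as its disk lies above or below it. There are two kinds of saddles. As we move up through an {\em upper saddle}, two meridians merge into an upper curve. As we move up through a {\em lower saddle}, a lower curve splits into two meridians. Near a saddle of $T_j$ the two meridians are joined by a short level arc. As in \cite{Sch,SchSch}, the saddle is {\em unnested} if this arc lies in $E_j$ and {\em nested} if it lies in $V_j$.

\begin{rmk}\label{rmk:saddles}
As we move up through a saddle of $T_j$, the pieces change as follows.
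\begin{enumerate}
\item At an unnested lower saddle, an $E_j$-piece gains a band and its degree rises by $2$, while a $V_j$-piece is cut in two.
\item At a nested upper saddle, two distinct $E_j$-pieces, of degrees $d,d'\geq2$, are banded together into one of degree $d+d'-2$. No $V_j$-pieces are joined or separated.
\end{enumerate}
Unnested upper saddles and nested lower saddles reverse these changes.
\end{rmk}

Let $\Gamma_j$ be the union of the edges of positive degree in the Reeb graph of $E_j$. It is the image of the cycle of $T_j$, which passes $d$ times over an edge of degree $d$, so it is connected. It is a tree, because $\pi_1(E_j)$ is normally generated by a level meridian. Its vertices are the saddles of $T_j$. Nested saddles have valence three. Unnested saddles have valence two, except where the degree changes between $0$ and $2$; these are the {\em leaves} of $\Gamma_j$.

\section{Results}

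Fix a taut $m$-system for $K$. We begin by using primeness to describe $\Gamma_j$ near its leaves. The isotopies involved shrink $E_j$ into itself, so they do not disturb $K$ or the other tori.

\begin{lemma}\label{lem:annulus}
Every edge of $\Gamma_j$ of degree $2$ ends in a leaf.
\end{lemma}

\begin{proof}
Let $R$ be a piece on such an edge. Its two meridians divide $T_j$ into annuli $A$ and $A'$. Since $\Gamma_j$ is a tree and the cycle of $T_j$ crosses the edge exactly twice, the saddles in $A$ are the vertices on one side of the edge and the saddles in $A'$ are those on the other. In particular, one annulus leaves both meridians upward and the other leaves both downward.

Cap off the inessential curves of $\partial R$ with their disks, pushed slightly into $E_j$. The result is a properly embedded annulus $\widehat R\subset E_j$ with meridional boundary. As $\J_j$ is prime, $\widehat R$ is parallel to $A$ or to $A'$, say to $A$. Isotope $T_j$ to $A'\cup\widehat R$.

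The arc $\lambda_j\cap A'$ has one critical point for each saddle in $A'$, and its two ends approach the level of $R$ from the same side. Join them by an arc in the level part of $\widehat R$. We can perturb the new torus into general position so that this added arc has a single critical point. The resulting closed curve crosses a meridian once. The number of turning saddles of the new torus therefore exceeds the number of saddles in $A'$ by at most one. By tautness, $A$ contains just one saddle. It is the only vertex on its side of the edge, so it is a leaf.
\end{proof}

We will also use the following move. Let $\sigma$ be an unnested lower saddle of $T_j$. Just above it, the two new meridians are joined by an arc $\alpha$ in an $E_j$-piece. Follow this piece upward. As long as it meets only unnested lower saddles and nested upper saddles, it is never cut, so $\alpha$ persists and sweeps out a vertical disk in $E_j$. Pushing $T_j$ across this disk cuts each of the pieces along $\alpha$. This {\em raises} $\sigma$ to the top of the disk and creates no critical points. Unnested upper saddles can be lowered in the same way. The move gives a case of the cancellation of nested and unnested saddles in \cite[Lemma 3]{Sch} in which $K$ stays fixed.

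\begin{lemma}\label{lem:leaves}
For each $j$, one of the following holds.
\begin{enumerate}
\item $\Gamma_j$ is a path with three edges, of degrees $2,4,2$.
\item Every leaf of $\Gamma_j$ is the first of three consecutive vertices which are either all unnested lower saddles or all unnested upper saddles.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_1$ be a leaf, which by symmetry we take to be a lower saddle. Follow $\Gamma_j$ upward through unnested lower saddles $\sigma_1,\dots,\sigma_r$ until we reach a vertex $\tau$ of another kind. The edge arriving at $\tau$ has degree $2r$.

We claim that $\tau$ is not a nested upper saddle. If it were, one of the two meridians ending at $\tau$ would have been created at some $\sigma_i$, together with a meridian $c'$. The other meridian $c''$ ending at $\tau$ bounds a different $E_j$-piece, so $c''\neq c'$. Raise $\sigma_i$ to just above $\tau$. Now at $\tau$ the meridian $c''$ merges with an inessential curve, and at $\sigma_i$ the resulting curve splits into $c'$ and an inessential curve. Neither saddle is turning any longer, contrary to tautness. This proves the claim.

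It remains to show that (1) holds if $r\leq2$. If $\tau$ is a nested lower saddle, the degrees of the two edges above it add up to $2r+2\leq6$. One of these edges has degree $2$ and, by Lemma \ref{lem:annulus}, ends in a leaf. That leaf contradicts the claim turned upside down. So $\tau$ is an unnested upper saddle. If $r=1$, then $\Gamma_j$ is a single edge and $\lambda_j$ has only one maximum, which is impossible as $\J_j$ is nontrivial. If $r=2$, the edge above $\tau$ has degree $2$ and ends in a leaf, which gives (1).
\end{proof}

Call $j$ {\em exceptional} in case (1). The {\em packet} of a leaf consists of the three saddles in (2) or, in the exceptional case, of the leaf and its neighbor. Different packets are disjoint. By raising the saddles in a lower packet toward its highest one, and symmetrically for upper packets, we arrange that each packet lies in a short interval of heights containing no other critical value of $K\cup T$. We take these intervals to be disjoint and call them {\em windows}. The system remains taut. A regular value outside all windows is {\em generic}. By Lemma \ref{lem:annulus}, no $E_j$-piece at a generic level has degree $2$.

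We can now define the first of our two collections of intervals. Let $X_j$ be the profile of the step function
$$X_j(t)=\sum_R\Big(\frac{\deg R}2-1\Big),$$
where $R$ runs over the $E_j$-pieces of positive degree in $S_t$. By Remark \ref{rmk:saddles}, the lower endpoints of $X_j$ are the heights of those unnested lower saddles of $T_j$ that are not leaves. Each $X_j$ is nonempty by Lemma \ref{lem:leaves}. Put $X=X_1+\dots+X_p$. The next theorem is a form of Schubert's inequalities that holds in every range of heights.

\begin{thm}\label{thm:schubert}
If $X(I)>0$, then $m(X(I)+1)\leq\bP_K(I)$. In particular, $X\leq P_K$.
\end{thm}

\begin{proof}
Let $t$ be a regular value. The curves $T\cap S_t$ divide $S_t$ into regions. Form a graph with a vertex for each region and an edge for each meridian. It is a forest, since every curve separates $S_t$. A region of valence one lies outside all the $E_j$, because $E_j$-pieces have even degree. Capping off its inessential boundary curves near $T$ gives a meridian disk of some $V_j$, so the region contains at least $m$ points of $K$. A tree with at least one edge has $2+\sum(d-2)$ vertices of valence one, where $d$ runs over the valences of the other vertices. Thus, each tree of the forest that has an edge contains at least
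\begin{equation}\label{eq:tree}
2m+m\sum_R(\deg R-2)
\end{equation}
points of $K$, the sum being over the pieces of $E_1,\dots,E_p$ in that tree.

Now cut $S_t$ along the lower curves only, and set
$$\Phi(t)=\sum_F\min\{m,\tfrac12|K\cap F|\},$$
where $F$ runs over the resulting components. Each tree lies in a single $F$, so (\ref{eq:tree}) gives
\begin{equation}\label{eq:level}
mX(t)+\Phi(t)\leq\bP_K(t),\qquad\text{and}\qquad\Phi(t)\geq m\ \text{ if }X(t)>0.
\end{equation}

Consider how $\Phi$ changes as $t$ increases. It rises by at most $1$ at a minimum of $K$ and does not rise at a maximum. It is unchanged at upper saddles and at extrema of $T$. At a lower saddle, a lower curve disappears and two components $F$ are united, so $\Phi$ does not rise.

At a lower endpoint of $X$, we claim that $\Phi$ drops by $m$. Just above the saddle, the $E_j$-piece involved has degree at least $4$. Each branch of the forest at this piece contains a region of valence one, and hence at least $m$ points of $K$. Two of these branches begin with the two new meridians, and at least two do not. Just below the saddle, the points of $K$ from the first two branches lie in the component $F$ on one side of the lower curve, and those from the other branches lie in the component on the other side. These two components contribute $m$ each to $\Phi$, and their union contributes only $m$. This proves the claim.

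After enlarging $I=[s,t]$ slightly, we may assume that $s$ and $t$ are regular. Let $\nu$ be the number of lower endpoints of $X$ in $I$, and let $\mu$ be the number of minima of $K$ in $I$. Choose $u\in I$ just above the last of these $\nu$ endpoints, or let $u=s$ if $\nu=0$. Then $X(u)>0$, so $m\leq\Phi(u)\leq\Phi(s)+\mu-m\nu$. By (\ref{eq:slab}) and (\ref{eq:level}),
$$m(X(I)+1)=mX(s)+m\nu+m\leq mX(s)+\Phi(s)+\mu\leq\bP_K(s)+\mu=\bP_K(I).$$
\end{proof}

The second collection of intervals is the profile of a knot in $V_j$. The construction of this knot, and the ideas behind parts (1) and (3) below, come from \cite{GuL1}.

\begin{lemma}\label{lem:loop}
There is a knot $L_j\subset V_j$ with the following properties.
\begin{enumerate}
\item $w(\J_j)\leq w(L_j)$.
\item The minima of $L_j$ occur at distinct unnested lower saddles of $T_j$, and its maxima at distinct unnested upper saddles. For generic $t$, $\bP_{L_j}(t)\leq2X_j(t)$.
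\item If $K$ has winding number one in $V_j$, then $P_{L_j}\leq P_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Reeb graph $G$ of $V_j$ has at most one cycle, as $\pi_1(V_j)$ is cyclic. Its edges of odd degree form a mod $2$ cycle, namely the image of the cycle of $T_j$. There is at least one such edge, since a meridian of $T_j$ that is innermost in its level sphere bounds a piece of degree one. So the edges of odd degree form the unique cycle of $G$.

Lift this cycle to a knot $L_j$ in the interior of $V_j$, with critical points only at the local extrema of the cycle. There two $V_j$-pieces join or separate, so by Remark \ref{rmk:saddles} these critical points lie next to unnested saddles of the stated kinds. We record them at the heights of these saddles, which does not change the order of any critical values. At a regular level, $L_j$ then meets each piece of odd degree once and misses the other pieces.

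Capping off a piece of degree one gives a meridian disk of $V_j$ that meets $L_j$ once. Hence $\J_j$ is a connected summand of $L_j$, and (1) follows from Theorem \ref{thm:SS}.

The number $|L_j\cap S_t|$ is at most the number of meridians of $T_j$ in $S_t$, which is the sum of the degrees of the $E_j$-pieces. For generic $t$, each positive degree $d$ in this sum is at least $4$, so $d\leq4(\frac d2-1)$. This completes the proof of (2).

Suppose $K$ has winding number one. A $V_j$-piece of odd degree is homologous mod $2$ to a meridian disk, so it meets $K$. Fix regular values $s<t$, and consider a minimum of $L_j$ at a height $a\in(s,t)$. At the corresponding vertex of $G$, two edges of the cycle go up, and the third edge goes down into a tree attached to the cycle only at this vertex. Let $N$ be the part of $V_j$ lying over this tree. Just below $a$, the set $N$ contains the band sum of two pieces of odd degree, and hence at least two points of $K$. For $s\leq u<a$, the number $|K\cap N\cap S_u|$ changes only at critical points of $K$ in $N$. Therefore
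$$\tfrac12|K\cap N\cap S_s|+\#\{\text{minima of $K$ in $N$ with height in }(s,t)\}\geq1.$$
The sets $N$ for different minima are disjoint from each other and from the pieces of odd degree in $S_s$. Adding these inequalities, and counting one point of $K$ in each piece of odd degree in $S_s$, we get $\bP_{L_j}([s,t])\leq\bP_K([s,t])$ from (\ref{eq:slab}). This gives (3).
\end{proof}

\begin{thm}\label{thm:summand}
If $K$ has winding number one in $V_j$, then
$$w(\J_j)-2\leq\tfrac{24}7\ip{X_j}{P_K}+3|X_j|.$$
\end{thm}

\begin{proof}
If $j$ is exceptional, then $w(\J_j)\leq w(\lambda_j)=8$ and $|X_j|=1$. By Theorem \ref{thm:schubert}, $\ip{X_j}{P_K}\geq\ip{X_j}{X_j}=1$, and the result follows since $6<\frac{24}7+3$.

Suppose $j$ is not exceptional, and write $P=P_{L_j}$ and $\bP=\bP_{L_j}$. An unnested lower saddle of $T_j$ outside the packets gives one lower endpoint of $X_j$, and the three saddles of a lower packet give two. Hence, between generic values $s<t$, the number of minima of $L_j$ is at most $\frac32$ times the number of lower endpoints of $X_j$. By (\ref{eq:slab}) and Lemma \ref{lem:loop}(2),
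\begin{equation}\label{eq:compare}
\bP([s,t])\leq\bP(s)+\tfrac32\big(X_j([s,t])-X_j(s)\big)\leq\tfrac32X_j([s,t])+\tfrac14\bP(s).
\end{equation}
Taking $[s,t]$ to contain all the critical values, we see that $|P|\leq\frac32|X_j|$.

Let $I$ be a member of $P$. Enlarge it to an interval $[s,t]$ with generic endpoints by moving each endpoint slightly outward, or just past the end of its window if it lies in one. The saddles in a window are all lower or all upper, so this does not change which members of $\bP$ or $X_j$ the interval meets. Every member of $P$ containing $s$ is therefore an earlier member meeting $I$, and so $\bP(s)\leq k(I)+1$. Thus (\ref{eq:compare}) gives
$$P(I)+1\leq\tfrac32X_j(I)+\tfrac14(k(I)+1).$$
Put $q=\ip PP+|P|$, and note that $\sum_{I\in P}(k(I)+1)=q/2$ by (\ref{eq:depth}). Summing over $I\in P$ gives $q\leq\frac32\ip{X_j}P+\frac18q$, that is, $q\leq\frac{12}7\ip{X_j}P$. Consequently,
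\begin{align*}
w(\J_j)-2&\leq W(P)=2q+2|P|&&\text{(by \ref{lem:loop}(1) and \ref{lem:form})}\\
&\leq\tfrac{24}7\ip{X_j}P+3|X_j|\\
&\leq\tfrac{24}7\ip{X_j}{P_K}+3|X_j|&&\text{(by \ref{lem:loop}(3)).}
\end{align*}
\end{proof}

\begin{mr}\label{mr}
Let $\K_1,\dots,\K_n$ be nontrivial knots and let $\K=\K_1\#\cdots\#\K_n$. Then
$$w(\K)-2\geq\frac7{12}\sum_{i=1}^n\big(w(\K_i)-2\big)+\frac94\big(b(\K)-1\big).$$
In particular, $w(\K)>\frac7{12}\sum_{i=1}^n w(\K_i)$.
\end{mr}

\begin{proof}
Let $K$ be a thin projection of $\K$, and let $\J_1,\dots,\J_p$ be the prime summands of all the $\K_i$, listed with multiplicity. Choose disjoint balls, the $j$th of which meets $K$ in one arc tied in the knot $\J_j$, and let $E_j$ be the $j$th ball with an open neighborhood of $K$ removed. Then $V_j$ is a swallow-follow solid torus with core $\J_j$, in which $K$ has winding number one. So the $E_j$ form a $1$-system, which we may assume to be taut. We have
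\begin{align*}
\sum_i\big(w(\K_i)-2\big)&\leq\sum_j\big(w(\J_j)-2\big)&&\text{(by (\ref{eq:upper}))}\\
&\leq\tfrac{24}7\ip X{P_K}+3|X|&&\text{(by \ref{thm:summand})}\\
&\leq\tfrac{24}7\ip{P_K}{P_K}+3|P_K|&&\text{(by \ref{thm:schubert})}\\
&=\tfrac{12}7\big(w(K)-2\big)-\tfrac{27}7|P_K|&&\text{(by \ref{lem:form}).}
\end{align*}
As $K$ has $|P_K|+1$ maxima, $|P_K|\geq b(\K)-1$, and the first inequality follows. The second follows from the first because $b(\K)-1\geq n$ \cite{Sb}.
\end{proof}

\section{Extending Results and Open Questions}

The winding number entered the previous section only through Lemma \ref{lem:loop}(3). At the cost of a smaller constant we can do without that statement, and so treat arbitrary satellites. Suppose $K$ lies in a solid torus $V$ whose core is a nontrivial knot $\J$. The {\em wrapping number} of $K$ is the least number of points in which it meets a meridian disk of $V$.

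\begin{thm}\label{thm:satellite}
If $\K$ is a satellite with companion $\J$ and wrapping number $m\geq1$, then
$$w(\K)\geq\tfrac13m^2\big(w(\J)+4\big).$$
\end{thm}

\begin{proof}
Let $K\subset V$ be a thin projection. Apply the construction in the proof of Main Result \ref{mr} to the core of $V$. It gives disjoint exteriors $E_1,\dots,E_p\subset S^3-V$ of the prime summands $\J_j$ of $\J$.

We check that they form an $m$-system for $K$. A meridian disk $D$ of $V_j$, transverse to $\partial V$, has algebraic intersection $\pm1$ with the core of $V$. So some curve of $D\cap\partial V$ is essential in $\partial V$. Take the subdisk of $D$ bounded by an innermost such curve and remove its inessential intersections with $\partial V$ by disk swaps, which add no intersections with $K$. The result is a compressing disk for $\partial V$. As $V$ is knotted, it is a meridian disk of $V$, so $|D\cap K|\geq m$.

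Make the system taut. We claim that
\begin{equation}\label{eq:three}
w(\J_j)-2\leq6\ip{X_j}{X_j}.
\end{equation}
This is clear if $j$ is exceptional. Otherwise, recall that a member of $\bP_{L_j}$ of depth $l$ contributes $4l+2$ to $w(L_j)$, and apply Lemma \ref{lem:loop}(2). An unnested lower saddle outside the packets starts a member of $X_j$, of depth $k$ say. Just below it $\bP_{L_j}\leq2k$, so its contribution to $w(L_j)$ is at most $8k+2\leq6(2k+1)$. A lower packet starts two members of $X_j$, of depths $k$ and $k+1$, and at most three members of $\bP_{L_j}$. Its contribution is at most
$$(8k+2)+(8k+6)+(8k+10)\leq6\big((2k+1)+(2k+3)\big).$$
By (\ref{eq:depth}), $w(L_j)\leq6\ip{X_j}{X_j}$, and (\ref{eq:three}) follows from Lemma \ref{lem:loop}(1).

By (\ref{eq:upper}) and (\ref{eq:three}), $w(\J)-2\leq6\ip XX$. Applying Theorem \ref{thm:schubert} first to the members of $\bP_K$ and then to those of $X$, we obtain
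$$w(K)=2\ip{\bP_K}{\bP_K}\geq2m\ip X{\bP_K}\geq2m^2\big(\ip XX+|X|\big)\geq2m^2\Big(\frac{w(\J)-2}6+1\Big).$$
\end{proof}

\begin{cor}
If $\K$ is a satellite with companion $\J$, then $w(\K)\geq w(\J)$. If the wrapping number is at least two, then $w(\K)>\frac43w(\J)$.
\end{cor}

\begin{proof}
If the wrapping number is one, then $\J$ is a summand of $\K$ and Theorem \ref{thm:SS} applies. Otherwise, use Theorem \ref{thm:satellite}.
\end{proof}

The loss in our estimates can be avoided when the trees $\Gamma_j$ do not branch. Branching forces $X_j$ to be fairly large, so for knots of small width we get exact results.

\begin{prop}\label{prop:small}
In a taut system, $W(X_j)\geq\min\{w(\J_j)-2,\,40\}$.
\end{prop}

\begin{proof}
If $T_j$ has no nested saddles, then $\Gamma_j$ is a monotone path. Each regular level that meets $\lambda_j$ contains one $E_j$-piece of positive degree, and so meets $\lambda_j$ in $2X_j(t)+2$ points. Hence $W(X_j)=w(\lambda_j)-2\geq w(\J_j)-2$.

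Otherwise, $\Gamma_j$ has at least three leaves. Choose three, and consider the one of intermediate height. The edge that follows its packet has degree $6$. The path joining the other two leaves avoids this edge and crosses a generic level that meets it, so $X_j\geq3$ at that level. Thus $X_j$ has members of depths $0$, $1$ and $2$. Two of the three packets are both lower or both upper, so $|X_j|\geq4$. Finally, as $\Gamma_j$ is connected and its pieces at generic levels have degree at least $4$, the function $X_j(t)$ is positive between its first and last steps. So only one member has depth $0$, and $W(X_j)\geq6+10+14+10=40$ by (\ref{eq:depth}).
\end{proof}

\begin{cor}
Let $\J_1,\dots,\J_p$ be prime knots of width at most $42$, for instance prime knots of bridge number at most $4$. Then
$$w(\J_1\#\cdots\#\J_p)-2=\sum_{j=1}^p\big(w(\J_j)-2\big).$$
Moreover, every satellite $\K$ of $\J_1$ with wrapping number $m$ satisfies $w(\K)\geq m^2w(\J_1)$.
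\end{cor}

\begin{proof}
For a thin projection $K$ of the connected sum, Theorem \ref{thm:schubert} gives $w(K)-2=W(P_K)\geq W(X)\geq\sum W(X_j)$. Now apply Proposition \ref{prop:small} and (\ref{eq:upper}).

For a thin projection $K$ of the satellite, use the $m$-system consisting of $E_1$ alone. Let $\overline X$ be $X_1$ together with the smallest interval containing all its members. We saw above that $X_1(t)$ is positive on this interval, so $m\overline X(I)\leq\bP_K(I)$ for every $I$ by Theorem \ref{thm:schubert}. Hence $w(K)\geq2m^2\ip{\overline X}{\overline X}=m^2(2+W(X_1))\geq m^2w(\J_1)$.
\end{proof}

Let $c_*$ be the largest constant such that $w(\K_1\#\cdots\#\K_n)-2\geq c_*\sum(w(\K_i)-2)$ for all connected sums. The knots of \cite{BT2} have width $134$ both before and after a trefoil is added. Together with Main Result \ref{mr}, this gives $\frac7{12}\leq c_*\leq\frac{22}{23}$.

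\begin{qu}
What is the value of $c_*$? What is the best constant in place of $\frac13$ in the inequality $w(\K)\geq\frac13m^2w(\J)$?
\end{qu}

The width of a knot can be as small as linear in its bridge number and as large as quadratic. Our argument leaves open whether degeneration by a definite proportion occurs only in the linear range.

\begin{qu}
Is there, for each $\epsilon>0$, a constant $C$ such that every connected sum $\K=\K_1\#\cdots\#\K_n$ of nontrivial knots satisfies $\sum w(\K_i)\leq(1+\epsilon)w(\K)+C\,b(\K)$?
\end{qu}

\end{document}
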